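# Motivic fundamental lines at pure points

Claude

*Autonomous unpublished manuscript*

### A proof of the control theorem by Cayley–Hamilton

**Abstract.** O. Fouquet proved that the $p$-adic fundamental line of a family of Galois representations over a domain commutes with every specialization to a characteristic zero domain through which a motivic point factors. We give an elementary proof. At a pure point, Frobenius has no eigenvalue in common on the two cohomology groups of inertia. Gaussian elimination and the Cayley–Hamilton theorem then split the complex computing these groups over the local ring of the point. Neither the monodromy operator of the family nor the purity theorem for big Galois representations is needed.

## 1 Introduction

Let $p$ be an odd prime. This note gives a short proof of the control theorem for $p$-adic fundamental lines, which is [Fou, Theorem 1.1] and, in its precise form, [Fou, Theorem 4.3]. The original proof constructs the monodromy filtration of the family and then appeals to a purity theorem of J. P. Saha. We replace both steps by one lemma on matrices over a local ring.

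### 1.1 Fundamental lines in families

Let $F$ be a number field. According to the conjectures of S. Bloch and K. Kato, as formulated by J.-M. Fontaine and B. Perrin-Riou [FPR], the $p$-part of a special value of the $L$-function of a motive over $F$ is governed by an invertible module, the fundamental line. This line is built from the étale cohomology of $\operatorname{Spec}\mathcal O_F[1/\Sigma]$. Kato attached such lines to $p$-adic families and predicted their compatibility with change of coefficients [Kat, Conjecture 3.2.2 (i)].

When $\Sigma$ contains all ramified places, the compatibility of the lines is base change for Galois cohomology. A ramified place $v\notin\Sigma$, however, contributes its Euler factor. This is computed on inertia invariants, which can grow under specialization. The task is to show that they do not grow at a motivic point.

### 1.2 Statement of results

As in [Fou], the weight-monodromy property at the places $v\nmid p$ is part of the definition of a motivic specialization.

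**Theorem 1.1.** *Let $\Lambda$ be a complete noetherian local domain of characteristic zero and residual characteristic $p$, and let $G$ be a finite abelian group. Let $\{v|p\}\subset\Sigma\subset\Sigma_0$ be finite sets of finite places of $F$, and let $T$ be a $G_{F,\Sigma_0}$-representation with coefficients in $\Lambda[G]$. Let $\psi:\Lambda\to\Lambda'$ be a specialization with values in a characteristic zero domain.*

1. *The fundamental line $\Delta_\Sigma(T_\psi/F)$ is defined (Definition 2.2). If $G$ is trivial and $\Lambda'$ is the ring of integers of a finite extension of $\mathbb Q_p$, it is the line of Fontaine and Perrin-Riou.*
2. *If a motivic specialization factors through $\psi$, for instance if $\psi$ is motivic, then the natural map*
$$\Delta_\Sigma(T/F)\otimes_{\Lambda,\psi}\Lambda'\longrightarrow\Delta_\Sigma(T_\psi/F)$$
*is an isomorphism.*

The precise statement is Theorem 3.3. Three hypotheses of [Fou, Assumption 4.1] are not used: residual irreducibility, integrality of the Euler polynomials, and non-vanishing of the weight. We write the Euler term of the line in a form that agrees with that of [Fou] when the Euler factor is integral and not a zero-divisor, and that remains meaningful otherwise. Section 3.3 explains this precaution.

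**Relation with [Fou], [Sah] and [FS].** The theorem and its reduction to a statement on Euler factors are due to Fouquet. He obtains that statement from [Sah, Theorem 4.1]. Saha's proof decomposes the Frobenius semisimplification of the generic Weil–Deligne representation into indecomposable summands over an algebraic closure of $\operatorname{Frac}\Lambda$, and follows these summands under specialization.

The closest earlier argument known to us is the more direct one of Fouquet and Saha [FS]. It attaches monodromy operators to the generic fibre and to the specializations, reads their largest possible rank from the ratios of Frobenius eigenvalues, and uses purity to compare the dimensions of the invariants. Monodromy in families is also studied in [Nek, §12.7.14], [BC, §7.8], [PX] and [Dis].

In the proof below, monodromy and eigenvalues appear only at the motivic point, where they are given by the hypothesis. No analysis of the generic fibre and no comparison of ranks is required. One obtains directly that the inertia invariants over the local ring of the point are free and commute with all base changes (Proposition 3.2), even if $\Lambda$ is not reduced.

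The ingredients are classical. The two-term complex computing the cohomology of inertia, with its Frobenius, is in [Nek, §7.2], and D. Helm and G. Moss use the same operators to interpolate $\gamma$-factors [HM]. The gap between weights in Lemma 2.1 is the one behind P. Deligne's local invariant cycle theorem [Del, §3.6]. The end of the proof of Lemma 3.1 is the usual proof of J. J. Sylvester's theorem on the matrix equation $XA=BX$ [Syl].

**Notations.** We write $G_{F,\Sigma_0}$ for the Galois group of the maximal extension of $F$ unramified outside $\Sigma_0$ and the infinite places. For a finite place $v\nmid p$, we denote by $q$ the cardinality of its residual field, by $I_v\subset G_{F_v}$ the inertia group, and by $\phi$ a lift of the geometric Frobenius $\operatorname{Fr}(v)$. We fix a continuous surjection $t:I_v\to\mathbb Z_p$. Its kernel $P$ is normal in $G_{F_v}$ and has pro-order prime to $p$, and
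$$t(\phi^{-1}\sigma\phi)=q\,t(\sigma)\qquad(\sigma\in I_v).$$
The letter $\mathcal O$ denotes the ring of integers of a finite extension $E$ of $\mathbb Q_p$. A ring in subscript denotes extension of scalars, and a group in subscript denotes coinvariants. Determinants are regarded as ungraded invertible modules.

## 2 Motivic representations and their fundamental lines

### 2.1 Weight-monodromy

Let $v\nmid p$, and let $V$ be a continuous finite-dimensional representation of $G_{F_v}$ over $E$. An open subgroup $J$ of $I_v$ acts by $\sigma\mapsto\exp(t(\sigma)N)$ with $N$ nilpotent. The monodromy filtration is the finite increasing filtration $M_\bullet$ of $V$ characterized by
$$NM_i\subset M_{i-2},\qquad N^i:\operatorname{Gr}_i^MV\xrightarrow{\ \sim\ }\operatorname{Gr}^M_{-i}V\quad(i\geq0).$$
One calls $V$ *pure of weight $w$* if, for all $i$, the eigenvalues of $\phi$ on $\operatorname{Gr}^M_iV$ are $q$-Weil numbers of weight $w+i$. We use purity only through the following consequence.

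**Lemma 2.1.** *If $V$ is pure, then $\phi$ acting on $V^{I_v}$ and $q\phi$ acting on $V_{I_v}$ have no eigenvalue in common.*

*Proof.* The map $N:\operatorname{Gr}^M_iV\to\operatorname{Gr}^M_{i-2}V$ is injective for $i\geq1$ and surjective for $i\leq1$. Hence $\ker N\subset M_0$ and $M_{-1}\subset NV$. The weights of $\phi$ on $V^{I_v}\subset V^J=\ker N$ are therefore at most $w$. Its weights on $V_{I_v}$, a quotient of $V_J=V/NV$, are at least $w$, so those of $q\phi$ are at least $w+2$. ∎

### 2.2 Families and base change

From now on, $(\Lambda,\mathfrak m)$ is a complete noetherian local ring of residual characteristic $p$, and $G$ is a finite abelian group. We fix finite sets $\{v|p\}\subset\Sigma\subset\Sigma_0$ of finite places and a finite free $\Lambda[G]$-module $T$ with a continuous linear action $\rho$ of $G_{F,\Sigma_0}$. Since $\Sigma_0$ can be enlarged, any finite set $\Sigma\supset\{v|p\}$ is allowed.

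A *specialization* is a ring morphism $\psi:\Lambda\to\Lambda'$, continuous if $\Lambda'$ is given with a topology. We put $T_\psi=T\otimes_{\Lambda,\psi}\Lambda'$. A specialization $\pi:\Lambda\to\mathcal O$ is *pure at $v$* if the $E$-vector space $V_\pi=T_\pi\otimes_{\mathcal O}E$ is pure as a representation of $G_{F_v}$. A motivic specialization is pure at every $v\nmid p$.

Like [Fou], we use the standard base change theorem for continuous cohomology ([FK, Proposition 1.6.5], [Pot, §1]). Let $\Gamma$ be $G_{F,\Sigma_0}$ or $G_{F_v}$. Then $\mathrm R\Gamma(\Gamma,T)$ is a perfect complex of $\Lambda[G]$-modules. If $\Lambda'$ is a finite product of complete noetherian local rings of residual characteristic $p$, then
$$\mathrm R\Gamma(\Gamma,T)\otimes^{\mathrm L}_{\Lambda[G]}\Lambda'[G]\xrightarrow{\ \sim\ }\mathrm R\Gamma(\Gamma,T_\psi).\tag{2.2.1}$$
(For infinite residual fields, [Pot] gives perfectness and the case of surjective $\psi$. Nakayama's lemma reduces the general case to an extension of discrete fields, which commutes with locally constant cochains.) For any other target, such as a $p$-adic field, the left-hand side serves as the definition of the right-hand side.

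### 2.3 $p$-adic fundamental lines

Let $\psi:\Lambda\to A$ be a specialization with values in a characteristic zero domain with fraction field $L$. The ring $L[G]$ is a product of fields, so for $v\nmid p$ we may set
$$\operatorname{Eul}_v(T_\psi,X)=\det\nolimits_{L[G]}\big(1-X\operatorname{Fr}(v)\,\big|\,(T_L)^{I_v}\big)$$
and
$$\mathscr E_v(T_\psi)=A[G]\cdot\operatorname{Eul}_v(T_\psi,X)\subset L[G][X].$$
The Euler polynomial has constant term $1$, so $\mathscr E_v(T_\psi)$ is always free of rank one over $A[G]$.

**Definition 2.2.** The *algebraic part* of the fundamental line of $T_\psi$ is the invertible $A[G]$-module
$$\mathscr X_\Sigma(T_\psi/F)=\operatorname{Det}^{-1}\mathrm R\Gamma(G_{F,\Sigma_0},T_\psi)\otimes\bigotimes_{v\in\Sigma_0\setminus\Sigma}\Big(\operatorname{Det}\mathrm R\Gamma(G_{F_v},T_\psi)\otimes\mathscr E_v(T_\psi)^{-1}\Big).$$
The *fundamental line* is
$$\Delta_\Sigma(T_\psi/F)=\mathscr X_\Sigma(T_\psi/F)\otimes\bigotimes_{\sigma:F\hookrightarrow\mathbb C}\operatorname{Det}^{-1}T_\psi(-1)^+,$$
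where $+$ denotes the invariants under the decomposition group at $\sigma$. When $\Sigma=\Sigma_0$, we use these formulas with no condition on $A$.

This extends [Fou, Definitions 2.10 and 4.2]. There the element $e=\operatorname{Eul}_v(T_\psi,1)$ is assumed to lie in $A[G]$, and the Euler term is written by means of $A[G]/(e)$. This quotient stands for the complex $[A[G]\xrightarrow{e}A[G]]$ in degrees $0$ and $1$, as in the proof of [Fou, Proposition 2.8]. That complex is the same as
$$\big[\mathscr E_v(T_\psi)\xrightarrow{X\mapsto1}A[G]\big],$$
whose determinant is $\mathscr E_v(T_\psi)$. If $e$ is not a zero-divisor, evaluation at $1$ identifies this line with the ideal $(e)$.

The *natural map* between fundamental lines is given by change of coefficients on the cohomological and archimedean factors. On $\mathscr E_v(T)$, it is given by applying $\psi$ to the coefficients of polynomials, which on the ideals $(e)$ is simply $\psi$. What has to be proved is that this makes sense and identifies $\mathscr E_v(T)\otimes_\Lambda A$ with $\mathscr E_v(T_\psi)$.

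We first record the comparison with the classical line, normalized as in [Fou, §2.2.2].

**Proposition 2.3.** *Suppose that $A=\mathcal O$ and that $T_\psi^{I_v}$ is free over $\mathcal O[G]$ for all $v\in\Sigma_0\setminus\Sigma$. Then $\Delta_\Sigma(T_\psi/F)$ is canonically isomorphic to the line of Fontaine and Perrin-Riou*
$$\operatorname{Det}^{-1}\mathrm R\Gamma_{\mathrm{et}}(\mathcal O_F[1/\Sigma],T_\psi)\otimes\bigotimes_{\sigma:F\hookrightarrow\mathbb C}\operatorname{Det}^{-1}T_\psi(-1)^+.$$

The freeness is automatic if $G$ is trivial. It also holds if $T_\psi=T_0\otimes_{\mathcal O}\mathcal O[\operatorname{Gal}(K/F)]$ with $K/F$ unramified outside $\Sigma$, because the invariants are then $T_0^{I_v}\otimes_{\mathcal O}\mathcal O[\operatorname{Gal}(K/F)]$.

*Proof.* Let $C_v$ be the complex $[T_\psi^{I_v}\xrightarrow{1-\operatorname{Fr}(v)}T_\psi^{I_v}]$ in degrees $0$ and $1$. Excision [Maz] gives a distinguished triangle
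$$\mathrm R\Gamma_{\mathrm{et}}(\mathcal O_F[1/\Sigma],T_\psi)\to\mathrm R\Gamma(G_{F,\Sigma_0},T_\psi)\oplus\bigoplus_{v\in\Sigma_0\setminus\Sigma}C_v\to\bigoplus_{v\in\Sigma_0\setminus\Sigma}\mathrm R\Gamma(G_{F_v},T_\psi).$$
It remains to identify $\operatorname{Det}C_v$ with $\mathscr E_v(T_\psi)$. The two terms of $C_v$ are equal, so $\operatorname{Det}C_v$ has a canonical basis, which we send to $\operatorname{Eul}_v(T_\psi,X)$. If $C_v\otimes E$ is acyclic, this respects the resulting trivializations, since both bases map to $\operatorname{Eul}_v(T_\psi,1)$. ∎

## 3 Specialization of $p$-adic fundamental lines

### 3.1 Inertia invariants near a pure point

**Lemma 3.1.** *Let $R$ be a local ring with residual field $\kappa$. Let $a,b,d$ be endomorphisms of a finite free $R$-module such that $da=bd$. Assume that $a$ acting on $\ker d_\kappa$ and $b$ acting on $\operatorname{coker}d_\kappa$ have no common eigenvalue in $\bar\kappa$. Then there are bases of the source and of the target of $d$ in which*
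$$d=\begin{pmatrix}1_r&0\\0&0\end{pmatrix}.$$

*Proof.* Row and column operations with unit pivots give bases of the source and of the target in which
$$d=\begin{pmatrix}1_r&0\\0&\delta\end{pmatrix},\qquad\delta_\kappa=0.$$
Write $a$ in the first basis and $b$ in the second, and let $\alpha$ and $\beta$ be their lower right blocks. Then $\alpha_\kappa$ is the matrix of $a$ on $\ker d_\kappa$, and $\beta_\kappa$ is the matrix of $b$ on $\operatorname{coker}d_\kappa$. The relation $da=bd$ gives $\delta\alpha=\beta\delta$.

Let $f$ be the characteristic polynomial of $\alpha$. By the Cayley–Hamilton theorem,
$$f(\beta)\,\delta=\delta\,f(\alpha)=0.$$
By hypothesis, $f(\beta)$ is invertible over $\kappa$, hence over $R$. So $\delta=0$. ∎

**Proposition 3.2.** *Let $v\nmid p$, let $\pi:\Lambda\to\mathcal O$ be pure at $v$, and let $R$ be the localization of $\Lambda$ at $\ker\pi$. Then $(T_R)^{I_v}$ is a finite free $R$-module, and for every $R$-algebra $B$ the map*
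$$(T_R)^{I_v}\otimes_RB\longrightarrow(T_B)^{I_v}$$
*is an isomorphism.*

*Proof.* We first recall the usual description of invariants and coinvariants. For each $s\geq1$, the image of $P$ in $\operatorname{Aut}(T/\mathfrak m^sT)$ is finite of order prime to $p$, whereas automorphisms congruent to $1$ modulo $\mathfrak m$ have $p$-power order. So $\rho(P)$ injects into $\operatorname{Aut}(T/\mathfrak mT)$ and is finite of order prime to $p$. Averaging over it shows that $U=T^P$ is a direct summand of $T$, hence free over $\Lambda$, and that $U_B=(T_B)^P=(T_B)_P$ for every $\Lambda$-algebra $B$.

Choose $\tau\in I_v$ with $t(\tau)=1$, and put $d=\tau-1\in\operatorname{End}_\Lambda(U)$. The submodule $d\,\Lambda[\tau]$ of $\operatorname{End}_\Lambda(U)$ is closed, like every submodule, and contains $\tau^n-1$ for all $n\geq0$. By density it contains $\sigma-1$ for all $\sigma\in I_v$. Therefore
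$$(T_B)^{I_v}=\ker d_B,\qquad(T_B)_{I_v}=\operatorname{coker}d_B.\tag{3.1.1}$$

On $U$ we have $\tau\phi=\phi\tau^q$. This reads $da=bd$ with
$$a=\phi,\qquad b=\phi\,(1+\tau+\dots+\tau^{q-1}).$$
The residual field of $R$ embeds in $E$ through $\pi$. Over $E$, the operator $a$ acts on $\ker d_E=V_\pi^{I_v}$ as $\phi$, and $b$ acts on $\operatorname{coker}d_E=(V_\pi)_{I_v}$ as $q\phi$. By Lemma 2.1, the hypothesis of Lemma 3.1 holds for $U_R$. Thus $d_R=\operatorname{diag}(1_r,0)$ in suitable bases. The kernel of this matrix is free and commutes with every extension of scalars, and (3.1.1) concludes the proof. ∎

### 3.2 The main theorem

**Theorem 3.3.** *Let $\psi:\Lambda\to\Lambda'$ be a specialization. The natural map*
$$\mathscr X_\Sigma(T/F)\otimes_{\Lambda,\psi}\Lambda'\longrightarrow\mathscr X_\Sigma(T_\psi/F)$$
*is defined and is an isomorphism in each of the following cases.*

1. *$\Sigma=\Sigma_0$.*
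2. *The rings $\Lambda$ and $\Lambda'$ are characteristic zero domains, and there is a specialization $\pi:\Lambda\to\mathcal O$, pure at every $v\in\Sigma_0\setminus\Sigma$, with $\ker\psi\subset\ker\pi$. The condition on $\pi$ holds if $\pi$ is motivic and factors through $\psi$.*

*In the second case, for every $v\in\Sigma_0\setminus\Sigma$, the polynomial $\operatorname{Eul}_v(T,X)$ has coefficients in $\Lambda_{\ker\pi}[G]$ and*
$$\psi\big(\operatorname{Eul}_v(T,X)\big)=\operatorname{Eul}_v(T_\psi,X).\tag{3.2.1}$$

*Proof.* By (2.2.1), the cohomological factors of $\mathscr X_\Sigma$ commute with $\psi$. This settles the first case and reduces the second to the assertion on Euler polynomials.

Let $R=\Lambda_{\ker\pi}$ and $W=(T_R)^{I_v}$. By Proposition 3.2, the $R[G]$-module $W$ is finite free over $R$. Since $|G|$ is invertible in $R$, averaging over $G$ shows that $W$ is projective over $R[G]$. Hence the polynomial
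$$Q(X)=\det\nolimits_{R[G]}\big(1-X\operatorname{Fr}(v)\,\big|\,W\big)\in R[G][X]$$
is defined and commutes with extension of scalars.

The field $\operatorname{Frac}\Lambda$ is an $R$-algebra. So is $\operatorname{Frac}\Lambda'$, through $\psi$, because $\ker\psi\subset\ker\pi$. Proposition 3.2 applied to these two algebras gives $Q=\operatorname{Eul}_v(T,X)$ and $\psi(Q)=\operatorname{Eul}_v(T_\psi,X)$. ∎

**Remarks.** (i) Suppose that $\operatorname{Eul}_v(T,X)$ has coefficients in $\Lambda[G]$, as in [Fou, Assumption 4.1]. By (3.2.1), $\operatorname{Eul}_v(T_\psi,X)$ then has coefficients in $\Lambda'[G]$, so both lines in the theorem are those of [Fou]. At $X=1$ we obtain $\psi(\operatorname{Eul}_v(T,1))=\operatorname{Eul}_v(T_\psi,1)$, the identity to which [Fou, Theorem 4.3] is reduced there.

(ii) Lemma 3.1 also recovers the assertion on ranks in Saha's theorem. Suppose that an open subgroup of $I_v$ acts on $T_R$ by $\exp(t(\sigma)N)$ with $N$ nilpotent, so that $N\phi=q\phi N$. For $k\geq1$, take $d=N^k$, $a=\phi$ and $b=q^k\phi$. If $V_\pi$ is pure of weight $w$, we have $\ker N^k\subset M_{k-1}$ and $M_{-k}\subset\operatorname{im}N^k$ in $V_\pi$. So the weights of $a$ on the kernel are at most $w+k-1$, and those of $b$ on the cokernel are at least $w+k+1$. The lemma shows that $N^k$ has constant rank on $\operatorname{Spec}R$.

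**Corollary 3.4.** *In both cases of Theorem 3.3, the natural map*
$$\Delta_\Sigma(T/F)\otimes_{\Lambda,\psi}\Lambda'\longrightarrow\Delta_\Sigma(T_\psi/F)$$
*is an isomorphism. In particular, every basis of $\Delta_\Sigma(T/F)$ specializes to a basis of $\Delta_\Sigma(T_\psi/F)$.*

*Proof.* Since $2$ is invertible in $\Lambda$, each $T(-1)^+$ is the image of the idempotent $(1+c)/2$, where $c$ generates the decomposition group at $\sigma$. It is therefore projective and commutes with $\psi$. ∎

Definition 2.2, Proposition 2.3 and Corollary 3.4 together prove Theorem 1.1.

### 3.3 An example

The following local example shows that purity cannot be omitted, and explains the form given to the Euler term in Definition 2.2. It is not used in the proofs.

Let $\Lambda=\mathbb Z_p[[x,y,z]]$ and $Y=\begin{pmatrix}0&z\\1&0\end{pmatrix}$. The matrices
$$\phi=\begin{pmatrix}1+Y&0\\0&q(1+Y)\end{pmatrix},\qquad\tau=\begin{pmatrix}1&x-yY\\0&1\end{pmatrix}$$
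satisfy $\tau\phi=\phi\tau^q$ and define a continuous action of $G_{F_v}/P$ on $T=\Lambda^2\oplus\Lambda^2$. As $\det(x-yY)=x^2-y^2z$ is non-zero, the inertia invariants are the first summand, and
$$\operatorname{Eul}_v(T,X)=(1-X)^2-zX^2\in\Lambda[X].$$

The specialization $(x,y,z)\mapsto(p,0,0)$ is pure of weight $1$, and its Euler polynomial vanishes at $X=1$. The same happens for the motive $h^1$ of an elliptic curve at a place of split multiplicative reduction. A non-zero weight thus does not prevent the Euler factor from vanishing, contrary to the remark following [Fou, Definition 4.2]. Theorem 3.3 covers this case.

Now let $\psi$ be the projection onto $\Lambda'=\Lambda/(x^2-y^2z)$. The substitution $x=yu$, $z=u^2$ identifies $\Lambda'$ with the subring $\mathbb Z_p[[y,u^2]]\oplus yu\,\mathbb Z_p[[y,u^2]]$ of $\mathbb Z_p[[y,u]]$. Over $\operatorname{Frac}\Lambda'$, the invariants acquire the $u$-eigenline of $Y$ in the second summand. Hence
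$$\operatorname{Eul}_v(T_\psi,X)=\psi\big(\operatorname{Eul}_v(T,X)\big)\,\big(1-q(1+u)X\big),$$
and (3.2.1) fails. Moreover, $\operatorname{Eul}_v(T_\psi,1)=(q-1)u^2+qu^3$ does not belong to $\Lambda'$. Integrality of the Euler factor at an arbitrary specialization therefore does not follow from the local hypotheses on the family. The line $\mathscr E_v(T_\psi)$ is defined regardless.
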